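\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PL}{\textup{PL}^+}

\begin{document}
\pagestyle{plain}
\title{A short proof of the Gill--Short conjugacy criterion for Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 20E45. Secondary: 20F10, 37E05}
\keywords{Thompson's group, piecewise linear, conjugacy, cornered function}

\begin{abstract}
Gill and Short showed that two invariants, $\Sigma$ and $\Delta$, together determine conjugacy in Thompson's group $F$. We give a short proof of their theorem from first principles, without assuming the results of Brin and Squier on which it was built.
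\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short, self-contained proof of Gill and Short's classification \cite{GS} of the conjugacy classes of Thompson's group $F$.

By a \emph{PL map} we mean an increasing homeomorphism between bounded open intervals that is locally affine except at finitely many points, its \emph{nodes}. The PL maps of $(a,b)$ onto itself form a group $\PL(a,b)$, and $F$ consists of the members of $\PL(0,1)$ whose nodes are dyadic rationals and whose slopes are integer powers of $2$. A PL map $h$ \emph{conjugates $f$ to $g$} if $hfh^{-1}=g$; here $f$ and $g$ may act on different intervals.

Brin and Squier \cite{BS} found a complete conjugacy invariant $\Sigma$ for $\PL(0,1)$. Gill and Short added a second invariant $\Delta$ and obtained the following result \cite[Theorem 1.1]{GS}. Both invariants are defined below.

\begin{theorem}\label{T: main}
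Two elements $f$ and $g$ of $F$ are conjugate in $F$ if and only if
\[
(\Sigma_f,\Delta_f)=(\Sigma_g,\Delta_g).
\]
\end{theorem}

The conjugacy problem in $F$ was first solved by Guba and Sapir \cite{GuSa}. There are other solutions, also in terms different from $(\Sigma,\Delta)$, by Belk and Matucci \cite{BM} and by Kassabov and Matucci \cite{KM}. The proof of Theorem~\ref{T: main} in \cite{GS} takes a conjugator supplied by \cite[Theorem 5.3]{BS} and corrects it using the description of centralizers in \cite[Theorem 4.18]{BS}. It also uses normal forms, called cornered functions, which are reached by moving one node at a time \cite[\S5]{GS}. The shortest earlier treatment of Brin and Squier's two theorems known to us is Matucci's \cite{Ma}. He obtains a conjugator as a limit, by the stair algorithm of \cite{KM}, and then uses a circle map, the Mather invariant, to show that this limit has finitely many nodes. To deduce Theorem~\ref{T: main} one must still pass to $\Sigma$ and to cornered functions, and then make the corrections of \cite{GS}.

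Our proof needs no iterative procedure, limit or circle map. Instead we write down a conjugator to normal form: it is a power of $f$, straightened near the left end-point.

\begin{proposition}\label{P: main}
Let $f\in\PL(a,b)$ satisfy $f(x)>x$ for all $x$, and suppose that $f$ is affine on $(a,r)$. Put $y=f(r)$, choose $N\geq 0$ so that $f^N(y)$ exceeds every node of $f$, and let $\sigma$ be the left derivative of $f^N$ at $y$. Define a PL map $k$, from $(a,b)$ onto another interval, by
\[
k(x)=\begin{cases}
f^N(y)+\sigma(x-y), & x\leq y,\\
f^N(x), & x\geq y.
\end{cases}
\]
Then every node of $kfk^{-1}$ lies in $[k(r),k(y))$.
\end{proposition}

The second simplification concerns $\Delta$. We observe that it just records certain slopes of \emph{all} the conjugators from $f$ to a model that depends only on $\Sigma_f$ (Lemma~\ref{L: Delta}). Both halves of the theorem then come from the chain rule, and there is no conjugator to correct.

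These two observations are our contribution. The definitions are those of \cite{BS,GS}, and Lemmas~\ref{L: invariance}, \ref{L: cornered} and~\ref{L: centralizer} are in substance results of Brin and Squier, which we prove afresh. The idea of working with bump chains is Gill and Short's, and Lemma~\ref{L: dyadic} is a version of \cite[Lemma 4.1]{GS}. The device of spreading information from an end-point by the equation $h=g^nhf^{-n}$ appears in \cite{GS,KM}, and the use of a high power of $f$ to join the two ends of an interval is borrowed from the construction of the Mather invariant \cite{BM,Ma}.

We define $\Sigma$ in \S\ref{S: Sigma}. In \S\ref{S: Delta} we prove Proposition~\ref{P: main} and define $\Delta$, establishing everything that its definition presupposes. Theorem~\ref{T: main} is proved in \S\ref{S: proof}. In \S\ref{S: calc} we note a closed formula that results from the method.

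\section{The definition of $\Sigma$}\label{S: Sigma}

The \emph{initial} and \emph{final slopes} of a PL map $h$ are its slopes near the left and right ends of its domain. Its \emph{slope ratio} $h^*(x)=h'_+(x)/h'_-(x)$ differs from $1$ exactly at the nodes, and obeys the chain rule
\begin{equation}\label{E: chain}
(gh)^*(x)=g^*(h(x))\,h^*(x).
\end{equation}

A \emph{bump} is an element $f$ of $\PL(a,b)$ with no fixed point. It is \emph{positive} if $f(x)>x$ for all $x$, and \emph{negative} otherwise. Let $f$ be a positive bump with initial slope $\lambda$, final slope $\mu$ and first node $p$. Then $\lambda>1>\mu$, every orbit increases from $a$ to $b$, and each interval $[r,f(r))$ meets each orbit exactly once. For $x\in(a,b)$, $r\in(a,p]$ and $t\in[0,1)$, put
\[
\phi_f(x)=\prod_{n\in\Z}f^*(f^n(x)),\qquad
\psi_{f,r}(t)=\phi_f\bigl(a+\lambda^t(r-a)\bigr).
\]
Thus $\phi_f$ is constant on orbits, and $\psi_{f,r}$ lists its values on $[r,f(r))$. The product of these values is the product of all the slope ratios of $f$, which is $\mu/\lambda\neq 1$. Hence
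\begin{equation}\label{E: support}
\{x:\phi_f(x)\neq 1\}\ \text{is a non-empty finite union of orbits.}
\end{equation}

A \emph{finite function} is a map $[0,1)\to(0,\infty)$ equal to $1$ off a finite set, and two finite functions are \emph{equivalent} if they differ by a translation of the variable modulo $1$. On $(a,p]$ the map $f$ multiplies distance from $a$ by $\lambda$, so the function $t\mapsto\phi_f(a+\lambda^t(p-a))$, defined for $t<1$, has period $1$. Therefore, as $r$ varies, the functions $\psi_{f,r}$ fill out exactly one equivalence class, which we call $\Psi_f$. For a negative bump $f$ we set $\Psi_f=\Psi_{f^{-1}}$.

\begin{lemma}\label{L: invariance}
Suppose that a PL map $h:(a,b)\to(a',b')$ conjugates a positive bump $f$ to $g$. Then $g$ is a positive bump with the same initial slope as $f$, and $\phi_g\circ h=\phi_f$. If $f$ is affine on $(a,r)$ and $h$ is affine on $(a,f(r))$, then $\psi_{g,h(r)}=\psi_{f,r}$. In particular $\Psi_g=\Psi_f$.
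\end{lemma}

\begin{proof}
The first assertion holds because $h$ is increasing, and is affine near $a$. Applying \eqref{E: chain} to $gh=hf$ gives
\[
g^*(h(x))=f^*(x)\,\frac{h^*(f(x))}{h^*(x)}.
\]
When we multiply along an orbit the factors involving $h^*$ cancel, leaving $\phi_g\circ h=\phi_f$. Under the hypotheses on $r$, which hold for all $r$ near $a$, the map $g$ is affine on $(a',h(r))$, and $h$ sends $a+\lambda^t(r-a)$ to $a'+\lambda^t(h(r)-a')$ for $0\leq t<1$. So $\psi_{g,h(r)}=\psi_{f,r}$.
\end{proof}

Now let $f\in\PL(0,1)$. The boundary points of its fixed set cut $(0,1)$ into open intervals $I_1,\dots,I_m$, numbered from left to right. On each of these $f$ is either the identity or a bump, and in the second case the interval is a \emph{bump domain}. (An isolated fixed point separates two bump domains even when the two bumps have the same sign.) The invariant $\Sigma_f$ consists of three lists:
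\begin{itemize}
\item the sign, $1$, $0$ or $-1$, of $f(x)-x$ on each $I_j$;
\item the initial slope of $f|_D$ for each bump domain $D$;
\item the class $\Psi_{f|_D}$ for each bump domain $D$.
\end{itemize}
By Lemma~\ref{L: invariance}, applied to each bump or its inverse, conjugate elements of $\PL(0,1)$ have the same $\Sigma$.

\section{The definition of $\Delta$}\label{S: Delta}

\subsection{Cornered functions}
A positive bump $l\in\PL(a,b)$, with initial slope $\lambda$ and first node $q$, is \emph{cornered} if all its nodes lie in $[q,l(q))$; equivalently, they all lie in some interval $(x,l(x))$. We then say that $l$ \emph{corresponds to} the finite function $c=\psi_{l,q}$. As $[q,l(q))$ meets each orbit once, $\phi_l=l^*$ on this interval, and so
\begin{equation}\label{E: cornered}
l^*\bigl(a+\lambda^t(q-a)\bigr)=c(t),\qquad 0\leq t<1.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P: main}]
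If $x<r$, then $f$ is affine near $x$, and $k$ is affine near both $x$ and $f(x)$. If $x\geq y$, then $k=f^N$ near both $x$ and $f(x)$ (for $x=y$ this uses the choice of $\sigma$), so near $k(x)=f^N(x)$ we have $kfk^{-1}=f$, which is affine there. In neither case is $k(x)$ a node of $kfk^{-1}$.
\end{proof}

\begin{lemma}\label{L: cornered}
Let $f$ be a positive bump with initial slope $\lambda$, and let $c\in\Psi_f$ satisfy $c(0)\neq 1$. On each bounded open interval $I$ there is exactly one cornered function that has initial slope $\lambda$ and corresponds to $c$. Some PL map conjugates $f$ to this function.
\end{lemma}

\begin{proof}
Choose $r$ with $\psi_{f,r}=c$, take $k$ as in Proposition~\ref{P: main}, and put $l=kfk^{-1}$ and $q=k(r)$. By Lemma~\ref{L: invariance}, $l$ has initial slope $\lambda$ and $\psi_{l,q}=c$. The nodes of $l$ lie in $[q,l(q))$, and $q$ is one of them since $l^*(q)=\phi_l(q)=c(0)\neq 1$. So $l$ is cornered and corresponds to $c$. Conjugation by an affine map preserves these properties, and moves $l$ to $I$.

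Given two such functions on $I$, conjugate each by an increasing affine map so that its left end-point is $0$ and its first node is $1$. Both now begin as $x\mapsto\lambda x$, and by \eqref{E: cornered} they have the same nodes and slope ratios. Hence they agree on the smaller of their domains. The domains are equal, as otherwise the right end-point of one would be a fixed point inside the other. So the original functions are conjugate by an increasing affine map of $I$ onto itself, that is, by the identity.
\end{proof}

By \eqref{E: support}, the functions $c\in\Psi_f$ with $c(0)\neq1$ form a non-empty finite set. Order them by comparing values at the first point of disagreement, and apply Lemma~\ref{L: cornered} to the least one. The result is the \emph{minimum cornered function} of $f$ on $I$. For a negative bump $f$ we take the inverse of the minimum cornered function of $f^{-1}$. In both cases this function is conjugate to $f$, and it depends only on $I$, the initial slope of $f$, and $\Psi_f$. By uniqueness, changing $I$ conjugates it by the increasing affine map between the two intervals.

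\subsection{Centralizers and bump chains}
The definition of $\Delta$ uses one more fact.

\begin{lemma}\label{L: centralizer}
The centralizer in $\PL(a,b)$ of a bump $f$ is infinite cyclic.
\end{lemma}

\begin{proof}
We may assume that $f$ is positive. The set $S$ in \eqref{E: support} is order-isomorphic to $\Z$. By Lemma~\ref{L: invariance} the centralizer preserves $S$, so it acts on $S$ by translations, and $f$ acts non-trivially. If $z$ acts trivially, then it fixes points arbitrarily close to $a$, and so is the identity near $a$. For any $x$ and large $n$ we then have $z(x)=f^nzf^{-n}(x)=x$. Thus the centralizer is isomorphic to a non-trivial subgroup of $\Z$.
\end{proof}

Let $f\in F$, and cut $(0,1)$ at only the \emph{dyadic} boundary points of the fixed set of $f$. If $f$ is the identity on $I_j$, then each end-point of $I_j$ is $0$, $1$ or a node, so $I_j$ is one of the resulting pieces. The other pieces are the \emph{bump chains} of $f$. A bump chain $C$ is thus an open interval with dyadic end-points, made up of consecutive bump domains $D_j=(a_j,b_j)$, $1\leq j\leq s$, and the non-dyadic fixed points $a_2,\dots,a_s$.

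Write $f_j=f|_{D_j}$ and $w_j=b_j-a_j$. Let $\widehat{f_j}$ generate the centralizer of $f_j$ in $\PL(a_j,b_j)$, and call its initial and final slopes $\lambda_j$ and $\mu_j$. Let $k_j\in\PL(a_j,b_j)$ conjugate $f_j$ to its minimum cornered function on $D_j$, and call its initial and final slopes $\alpha_j$ and $\beta_j$. Put
\[
y_1=\frac{\alpha_1}{w_1},\qquad
y_j=\frac{\alpha_j}{w_j}\,\frac{w_{j-1}}{\beta_{j-1}}\quad(2\leq j\leq s).
\]
Let $\Delta_f(C)$ be the class of all $(x_1,\dots,x_s)\in\R^s$ such that, for some integers $n_0,\dots,n_s$,
\begin{equation}\label{E: class}
2^{n_0}x_1=\lambda_1^{n_1}y_1,\qquad
\mu_{j-1}^{n_{j-1}}x_j=\lambda_j^{n_j}y_j\quad(2\leq j\leq s).
\end{equation}
The invariant $\Delta_f$ is the list of the classes $\Delta_f(C)$, with the bump chains taken from left to right. Lemma~\ref{L: Delta} will show that it does not depend on the choices made.

\section{Proof of Theorem~\ref{T: main}}\label{S: proof}

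We need two lemmas, for which we keep the notation above. For a PL map $h$ defined on the bump chain $C$, put
\[
J(h)=\bigl(\text{initial slope of }h,\ h^*(a_2),\dots,h^*(a_s)\bigr).
\]
We multiply such tuples coordinatewise, and write $P$ for the group of tuples $(2^n,1,\dots,1)$ with $n\in\Z$.

The \emph{model} of $f$ on $C$ is the map $L\in\PL(0,s)$ whose restriction to each interval $(j-1,j)$ is the minimum cornered function of $f_j$ on that interval. It is determined by the entries of $\Sigma_f$ for $D_1,\dots,D_s$.

\begin{lemma}\label{L: Delta}
We have
\[
\Delta_f(C)=P\cdot\{J(K): K\text{ is a PL map conjugating }f|_C\text{ to }L\}.
\]
\end{lemma}

\begin{proof}
A conjugator $K$ matches fixed points in order, so it maps $D_j$ onto $(j-1,j)$. Let $u_j$ be the affine map between these intervals with slope $1/w_j$. Then $u_jk_j$ conjugates $f_j$ to $L|_{(j-1,j)}$, and any other such conjugator differs from it by an element of the centralizer of $f_j$. So the maps $K$ are precisely those given on each $D_j$ by $u_jk_j\widehat{f_j}^{\,n_j}$, for arbitrary integers $n_1,\dots,n_s$. For such a map,
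\[
J(K)=\bigl(\lambda_1^{n_1}y_1,\ \lambda_2^{n_2}\mu_1^{-n_1}y_2,\ \dots,\ \lambda_s^{n_s}\mu_{s-1}^{-n_{s-1}}y_s\bigr).
\]
These are the solutions of \eqref{E: class} with $n_0=0$, and $P$ accounts for $n_0$.
\end{proof}

Call a PL map \emph{dyadic} if its nodes are dyadic and each of its affine pieces has the form $x\mapsto 2^nx+d$ with $n\in\Z$ and $d\in\Z[\frac12]$. Inverses and composites of dyadic maps are dyadic. Elements of $F$ are dyadic, as one sees by going through their pieces from the left.

\begin{lemma}\label{L: dyadic}
Let $C$ and $C'$ be bump chains of $f\in F$ and $g\in F$, and suppose that a PL map $h$ conjugates $f|_C$ to $g|_{C'}$. Then $h$ is dyadic if and only if $J(h)\in P$.
\end{lemma}

\begin{proof}
If $h$ is dyadic then $J(h)\in P$, because $a_2,\dots,a_s$ are not dyadic and so are not nodes.

Conversely, let $J(h)\in P$ and write $C=(a,b)$. The left end-points of $C$ and $C'$ are dyadic, so $h$ is dyadic near $a$. Take the largest $x\leq b$ such that $h$ is dyadic on $(a,x)$, and suppose that $x<b$. If $f(x)=x$, then $x$ is one of $a_2,\dots,a_s$, so $h^*(x)=1$ and the affine piece to the left of $x$ continues beyond $x$. If $f(x)\neq x$, choose $e=\pm1$ with $f^e(x)>x$; then $h=g^ehf^{-e}$ is dyadic on $(a,f^e(x))$. Both cases contradict the choice of $x$.
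\end{proof}

A conjugator $h$ as in Lemma~\ref{L: dyadic} maps the fixed points of $f|_C$ to those of $g|_{C'}$ in order. The chain rule therefore gives
\begin{equation}\label{E: J}
J(K'h)=J(K')J(h)
\end{equation}
for every PL map $K'$ defined on $C'$.

\begin{proof}[Proof of Theorem~\ref{T: main}]
Suppose that $h\in F$ conjugates $f$ to $g$. We saw in \S\ref{S: Sigma} that $\Sigma_f=\Sigma_g$. Since $h$ and $h^{-1}$ preserve the dyadic rationals, $h$ carries the bump chains of $f$ in order onto those of $g$. Corresponding chains $C$ and $C'$ have the same model $L$, and $K'$ conjugates $g|_{C'}$ to $L$ if and only if $K'h|_C$ conjugates $f|_C$ to $L$. As $J(h|_C)\in P$, equation \eqref{E: J} and Lemma~\ref{L: Delta} give $\Delta_f(C)=\Delta_g(C')$. Hence $\Delta_f=\Delta_g$.

Now suppose that $(\Sigma_f,\Delta_f)=(\Sigma_g,\Delta_g)$. The signs in $\Sigma$ give the order in which bump domains and intervals of fixed points occur, and the lengths of the tuples in $\Delta$ say how the bump domains are grouped into chains. So the bump chains and fixed intervals of $f$ correspond in order to those of $g$, and corresponding chains have the same model. All these pieces have dyadic end-points. It is therefore enough to find a dyadic conjugator between each pair of corresponding pieces, for these maps join up to form an element of $F$ that conjugates $f$ to $g$.

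Between two fixed intervals any dyadic map will do, and one is found in the standard way (compare \cite[Lemma 4.2]{CFP}). Cut both intervals into subintervals whose lengths are powers of $2$, bisect until the numbers of subintervals agree, and match the subintervals by affine maps.

For corresponding chains $C$ and $C'$, with model $L$, we have $\Delta_f(C)=\Delta_g(C')$. By Lemma~\ref{L: Delta} there are conjugators $K$ from $f|_C$ to $L$, and $K'$ from $g|_{C'}$ to $L$, such that $J(K)\in P\cdot J(K')$. Then $h=(K')^{-1}K$ conjugates $f|_C$ to $g|_{C'}$, and $J(h)\in P$ by \eqref{E: J}. By Lemma~\ref{L: dyadic}, $h$ is dyadic.
\end{proof}

\section{Calculating $\alpha_j$ and $\beta_j$}\label{S: calc}

Proposition~\ref{P: main} also replaces the calculation in \cite[\S5]{GS} by a single formula. Let $f$ be whichever of $f_j$ and $f_j^{-1}$ is positive, and let $\mu$ be its final slope. Choose $r$ so that $\psi_{f,r}$ is the finite function that defines the minimum cornered function, and take $y$, $N$, $\sigma$ and $k$ as in the proposition. The image of $k$ has length
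\[
W=\sigma(y-a_j)+b_j-f^N(y).
\]
By the proof of Lemma~\ref{L: cornered}, we may take $k_j$ to be $k$ followed by the increasing affine map of this image onto $D_j$. The two ratios that enter $\Delta$ are then
\[
\frac{\alpha_j}{w_j}=\frac{\sigma}{W},\qquad \frac{\beta_j}{w_j}=\frac{\mu^N}{W}.
\]

\end{document}
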